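\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{proposition*}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\F}{\mathscr{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\h}{\textnormal{h}}
\newcommand{\eh}{\textnormal{eh}}
\newcommand{\cdh}{\textnormal{cdh}}
\newcommand{\qfh}{\textnormal{qfh}}
\newcommand{\dvr}{\textnormal{dvr}}
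\newcommand{\Frob}{\mathrm{F}}
\newcommand{\Ver}{\mathrm{V}}

\title{Symmetric functions and h-descent for Witt differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020\,\emph{Mathematics Subject Classification}.
14F40 (primary); 13F35, 14F20 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ertl and Miller that
$\h$-sheafification does not change the rational Witt differentials of a
regular variety over a perfect field of characteristic $p>0$. In codimension
one and up to Frobenius, an alteration is obtained by adjoining a root of one
monic polynomial. We descend by averaging over the roots.
\end{abstract}

\maketitle

\section{Introduction}

K\"ahler differentials lose most of their good properties at the singular
points of a variety. One remedy is to sheafify them for a topology in which
every variety is locally smooth, such as the $\h$-topology of Voevodsky
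\cite{Voe96}. The first thing to check is then that nothing has changed on the
varieties which were smooth from the start.

In characteristic $0$ this was done by Huber and J\"order \cite{HJ14}. In
characteristic $p$ it fails, since Frobenius is an $\h$-cover which kills all
forms of positive degree, and Huber, Kebekus and Kelly \cite{HKK16} work with
the $\cdh$- and $\eh$-topologies instead. On Illusie's de~Rham--Witt complex
\cite{Ill79}, however, Frobenius becomes bijective once $p$ is inverted. Ertl
and Miller showed that for these forms one can return to the $\h$-topology.
The purpose of this note is to give a simpler proof of their main theorem
\cite[Thm.~5.3]{EM17}. Like theirs, it does not assume resolution of
singularities.

\begin{theorem*}[Thm.~\ref{thm:main}]
Let $X$ be a regular separated scheme of finite type over a perfect field of
characteristic $p>0$. Then the canonical map
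$$
W\Omega^n_{\QQ}(X)\longrightarrow W\Omega^n_{\QQ,\h}(X)
$$
is bijective for every $n\geqslant 0$.
\end{theorem*}

The original proof passes through an auxiliary presheaf
$W\Omega^n_{\QQ,\dvr}$. It compares three right Kan extensions, from regular
schemes, from discrete valuation rings and from their strict henselisations,
proves $\qfh$-descent over the latter, and combines this with the
$\eh$-descent theorem of \cite{HKK16}. The delicate point is to see that a
form which descends generically along a ramified cover has no poles
downstairs. One could also approach this point with the push-forward maps of
Gros \cite{Gro85}, or with the transfers of Chatzistamatiou and R\"ulling
\cite{CR12}, \cite[Thm.~B.2.1]{KSY16}, but these rest on duality theory for
the de~Rham--Witt complex.

We use none of these tools. They are replaced by the following consequence of
the fundamental theorem on symmetric polynomials.

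\begin{proposition*}[Prop.~\ref{prop:roots}]
Let $P$ be a monic polynomial over an $\Fp$-algebra $A$ which splits over an
$A$-algebra $C$. If a Witt differential of $A[T]/(P)$ is evaluated at each of
the roots of $P$, counted with multiplicity, then the sum of the values comes
from a Witt differential of $A$.
\end{proposition*}

Dividing by $\deg P$ gives descent along $A\to A[T]/(P)$, however ramified or
inseparable this extension may be. In particular no separate argument by
Galois descent is needed at the generic point. The ring $A[T]/(P)$ is allowed
to be singular, and this is what makes such special covers sufficient. Indeed,
near a point of codimension one every alteration has this shape up to a power
of Frobenius (Lemma~\ref{lem:primitive}), and Witt differentials extend across
codimension two. The remaining inputs are standard facts from the first
chapter of \cite{Ill79}, Voevodsky's normal form for $\h$-covers and de~Jong's
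alterations. The original proof draws on these three sources as well.

Several of the ideas have earlier origins. The reduction to codimension one
follows \cite{HKK16} and \cite{EM17}, and the use of
$\Frob\Ver=\Ver\Frob=p$ to dispose of inseparability is taken from
\cite[Prop.~4.9]{EM17}. Averaging is the usual way to relate traces and
descent along finite covers, as in \cite{SV96}. The closest precedent for
Proposition~\ref{prop:roots} that we know is the theorem of Krishna and Park
\cite[Prop.~6.1.5]{KP15} that big de~Rham--Witt forms on a simple extension of
smooth semi-local algebras are ``traceable'' by means of additive cycles. Our
d\'evissage is a $p$-typical version of theirs, with the sum over the roots in
place of the push-forward of cycles. For field extensions an elementary trace
was constructed earlier by R\"ulling \cite{Rul05}. Finally,
Lemma~\ref{lem:primitive} combines the classical proof of the primitive element
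theorem with a special case, proved here directly, of the fact that a finite
universal homeomorphism divides a power of Frobenius \cite[Prop.~6.6]{Kol97}.

\section{Preliminaries and notation}

We fix a perfect field $k$ of characteristic $p>0$. Let $\Sch(k)$ be the
category of separated $k$-schemes of finite type, and $\Reg(k)$ its full
subcategory of regular, or equivalently smooth, schemes. The letter $q$ always
stands for a power of $p$, and $B^q$ is the subring of $q$-th powers of an
$\Fp$-algebra $B$.

\subsection{The $\h$-topology}

The covers of the $\h$-topology on $\Sch(k)$ are the finite families
$\{U_i\to X\}$ for which $\coprod U_i\to X$ is a universal topological
epimorphism. Finite open covers and proper surjections are examples. We write
$\F_{\h}$ for the sheaf associated with a presheaf $\F$. Every section of
$\F_{\h}$ comes $\h$-locally from $\F$, and a section of $\F$ vanishes in
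$\F_{\h}$ if and only if it vanishes on some $\h$-cover.

An {\bf alteration} is a proper, surjective and generically finite morphism
of integral schemes. We call it {\bf regular} if its source is regular. By
\cite[Thm.~4.1]{dJ96} every integral scheme in $\Sch(k)$ has a regular
alteration.

\begin{lemma}\label{lem:covers}
Every $\h$-cover of an integral scheme $X\in\Sch(k)$ is refined by a cover
$\{Y_i\to Y\to X\}$ in which $Y\to X$ is a regular alteration and
$\{Y_i\to Y\}$ is an open cover.
\end{lemma}

\begin{proof}
By \cite[Thm.~3.1.9]{Voe96} the cover is refined by an open cover of a scheme
which is finite and surjective over a blow-up of $X$, and so is proper and
surjective over $X$ and generically finite. Take for $Y$ a regular alteration
of a reduced irreducible component of this scheme dominating $X$, and pull
back the open cover.
\end{proof}

\subsection{The de~Rham--Witt complex}

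Let $A$ be an $\Fp$-algebra, and write $[a]$ for the Teichm\"uller lift of
$a\in A$. A {\bf $\Ver$-pro-complex} over $A$ is a projective system of
strictly commutative differential graded algebras $E_r$ with $E_r^0=W_r(A)$,
together with compatible additive maps $\Ver\colon E_r\to E_{r+1}$ which extend
the Verschiebung and satisfy $\Ver(x\,dy)=\Ver x\,d\Ver y$ and
$\Ver w\,d[a]=\Ver([a]^{p-1}w)\,d\Ver[a]$ for $w\in W_r(A)$. The de~Rham--Witt
complex $(W_r\Omega^\bullet_A)_r$ is the initial such system, and
$W\Omega^\bullet_A$ is its limit. We use the following facts from
\cite[Ch.~I]{Ill79}.

\begin{enumerate}
\item[(W1)] The algebra $W_r\Omega^\bullet_A$ is functorial in the ring $A$
and is a quotient of $\Omega^\bullet_{W_r(A)}$. Moreover
$W_1\Omega^\bullet_A=\Omega^\bullet_A$ (Thm.~1.3).
\item[(W2)] There are natural compatible maps of graded rings
$\Frob\colon W_{r+1}\Omega^\bullet_A\to W_r\Omega^\bullet_A$ with
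\begin{gather*}
\Frob[a]=[a]^p,\qquad \Frob d[a]=[a]^{p-1}d[a],\qquad
\Frob\Ver=\Ver\Frob=p,\\
x\,\Ver y=\Ver(\Frob x\cdot y),\qquad \Ver d=p\,d\Ver.
\end{gather*}
The endomorphism $a\mapsto a^p$ of $A$ induces $p^n\Frob$ on $W\Omega^n_A$
(2.17--2.19).
\item[(W3)] The functors $W_r\Omega^n$, and hence $W\Omega^n$, extend from
affine schemes to \'etale sheaves (1.13--1.14).
\item[(W4)] For $X\in\Reg(k)$ and $r\geqslant0$, the kernel of the surjection
$W_{r+1}\Omega^n_X\to W_r\Omega^n_X$ carries the structure of a locally free
$\OO_X$-module of finite rank (Cor.~3.9).
\end{enumerate}

The sheaf of {\bf rational Witt differentials} is
$W\Omega^n_{\QQ}=W\Omega^n\otimes\QQ$. As our schemes are Noetherian, its
group of sections over $X$ is $W\Omega^n(X)\otimes\QQ$.

The next three lemmas are well known. The first is \cite[I.3.2]{Ill79} for
smooth algebras. We need it for singular ones, so we recall the formal
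argument (cf.\ \cite[Lem.~3.2.4]{HM03}).

\begin{lemma}\label{lem:kernel}
For any $\Fp$-algebra $A$, the kernel of $W_{r+1}\Omega^n_A\to W_r\Omega^n_A$
is $\Ver^r\Omega^n_A+d\Ver^r\Omega^{n-1}_A$.
\end{lemma}

\begin{proof}
By (W2) and the Leibniz rule,
$J_r=\Ver^r\Omega^\bullet_A+d\Ver^r\Omega^\bullet_A$ is a differential graded
ideal of $W_{r+1}\Omega^\bullet_A$, and $\Ver J_r\subset J_{r+1}$. It maps to
zero in $W_r\Omega^\bullet_A$ and equals $\Ver^rA$ in degree $0$. Thus the
quotients $E_r=W_{r+1}\Omega^\bullet_A/J_r$ form a $\Ver$-pro-complex over
$A$. The universal property gives maps
$W_r\Omega^\bullet_A\to E_r\to W_r\Omega^\bullet_A$ whose composite is the
identity. The first is surjective by (W1), so the second is injective.
\end{proof}

\begin{lemma}\label{lem:frobenius}
If $B^q\subset B'\subset B$ are $\Fp$-algebras, then
$W\Omega^n_{B'}\otimes\QQ\to W\Omega^n_B\otimes\QQ$ is bijective.
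\end{lemma}

\begin{proof}
Both composites of the inclusion $B'\to B$ with the homomorphism $B\to B'$,
$b\mapsto b^q$, are iterates of Frobenius. They induce iterates of $p^n\Frob$,
which is rationally invertible with inverse $p^{-n-1}\Ver$.
\end{proof}

\begin{lemma}\label{lem:purity}
Let $U$ be a dense open subscheme of $X\in\Reg(k)$ with complement $Z$. Then
$W\Omega^n_{\QQ}(X)\to W\Omega^n_{\QQ}(U)$ is injective. It is bijective if
$\codim Z\geqslant2$.
\end{lemma}

\begin{proof}
As $X$ is regular, the functor $H^i_Z(X,-)$ vanishes on vector bundles for
$i<\codim Z$. By (W4) and induction on $r$ it vanishes on $W_r\Omega^n_X$.
This proves both claims for $W_r\Omega^n$. Now take the limit over $r$ and
tensor with $\QQ$.
\end{proof}

\section{Monogenic covers}

In this section we prove the two statements on which the descent rests. Neither
of them involves a Grothendieck topology.

\subsection{Summing Witt differentials over the roots of a polynomial}

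We denote a ring homomorphism and the map which it induces on Witt
differentials by the same letter.

\begin{proposition}\label{prop:roots}
Let $\iota\colon A\to C$ be a homomorphism of $\Fp$-algebras, and let
$P\in A[T]$ be a monic polynomial whose image in $C[T]$ is
$(T-t_1)\cdots(T-t_e)$. Put $R=A[T]/(P)$, and let $\sigma_i\colon R\to C$ be
the $A$-algebra map sending the class $t$ of $T$ to $t_i$. Then
$$
\sigma_1(\omega)+\dots+\sigma_e(\omega)\in\iota(W\Omega^n_A)
\qquad\text{for all }\omega\in W\Omega^n_R.
$$
\end{proposition}

\begin{proof}
The map $S=\sum_i\sigma_i\colon W\Omega^\bullet_R\to W\Omega^\bullet_C$ is
$W\Omega^\bullet_A$-linear, and both $S$ and $\iota$ commute with $d$, $\Frob$
and $\Ver$. Hence $N=S^{-1}(\iota(W\Omega^\bullet_A))$ is a graded
$W\Omega^\bullet_A$-submodule of $W\Omega^\bullet_R$ which is stable under
these operators.

We first show that $N$ surjects onto $\Omega^\bullet_R$. For $j\geqslant0$ the
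Witt vector $\sum_i[T_i]^j\in W(\Fp[T_1,\dots,T_e])$ is invariant under
permutations of the variables, so its components are symmetric polynomials.
The components of $S([t]^j)$ are therefore polynomials in the coefficients of
$\iota(P)$, and $[t]^j\in N$. For $j\geqslant1$ write $j=p^lm$ with $m$ prime
to $p$. Then $m$ is a unit of $W(\Fp)$, and (W2) gives
$$
[t]^{j-1}d[t]=m^{-1}\,\Frob^l d\bigl([t]^m\bigr)\in N.
$$
The forms $t^j$ and $t^{j-1}dt$ generate $\Omega^\bullet_R$ as an
$\Omega^\bullet_A$-module, so $N\to\Omega^\bullet_R$ is indeed surjective.

Now let $\omega\in W\Omega^n_R$. By this surjectivity and
Lemma~\ref{lem:kernel}, we can choose $\alpha_r\in N^n$ and
$\beta_r\in N^{n-1}$ successively for $r=0,1,\dots$ such that
$\omega-\sum_{i\leqslant r}(\Ver^i\alpha_i+d\Ver^i\beta_i)$ vanishes in
$W_{r+1}\Omega^n_R$. Write $S(\alpha_r)=\iota(\alpha'_r)$ and
$S(\beta_r)=\iota(\beta'_r)$. The series
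$$
\eta=\sum_{r\geqslant0}\bigl(\Ver^r\alpha'_r+d\Ver^r\beta'_r\bigr)
$$
converges in $W\Omega^n_A$, because its $r$-th term vanishes in
$W_r\Omega^n_A$. By construction $S(\omega)$ and $\iota(\eta)$ agree in every
$W_r\Omega^n_C$, so they are equal.
\end{proof}

\subsection{Primitive elements up to Frobenius}

A finite extension of discrete valuation rings need not be monogenic when the
residue extension is inseparable. In view of Lemma~\ref{lem:frobenius}, the
following weaker statement serves equally well.

\begin{lemma}\label{lem:primitive}
Let $X\in\Reg(k)$ be connected of dimension at least $2$, and let
$f\colon Y\to X$ be an alteration. Every point $x\in X$ of codimension one has
an open neighbourhood $U=\Spec A$ such that $f^{-1}(U)=\Spec B$ is finite over
$U$ and $B^q\subset A[t]$ for some $t\in B$ and some $q$.
\end{lemma}

\begin{proof}
The preimage of $\overline{\{x\}}$ is a proper closed subset of $Y$, so its
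dimension is at most $\dim\overline{\{x\}}$. Hence the fibre over $x$ is
finite, and the proper map $f$ is finite over an affine neighbourhood
$\Spec A$ of $x$. The condition $B^q\subset A[t]$ can be tested on a finite set
of $A$-algebra generators $b_1,\dots,b_m$ of $B$. Since we can clear
denominators by shrinking $U$, it suffices to find $t$ and $q$ after
localising at $x$. Thus let $A$ be a discrete valuation ring, with uniformiser
$\pi$, fraction field $K$ and residue field $\kappa$. Note that $\kappa$ is
infinite because $\dim X\geqslant2$.

For $E\in\{K,\kappa\}$ there are only finitely many $A$-algebra maps from $B$
to an algebraic closure $\overline E$. Each pair $\sigma\neq\tau$ of such maps
gives a non-zero polynomial
$\sum_i(\sigma(b_i)-\tau(b_i))T^i\in\overline E[T]$. As $\kappa$ is infinite,
there is an element $c\in A$ whose images in $K$ and $\kappa$ are roots of none
of these polynomials. Then $t=\sum_ic^ib_i$ takes distinct values at the points
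of $\Spec(B\otimes_A\overline E)$ for both fields $E$. By interpolation, every
element of $B\otimes_A\overline E$ is the sum of a polynomial in $t$ and a
nilpotent element.

Choose $q$ so large that $q\geqslant\dim_E(B\otimes_AE)$ for both $E$, and that
$\pi^q$ kills the torsion submodule of the finite $A$-module $B/A[t]$. For any
$b\in B$, the image of $b^q$ in $B\otimes_AE$ then lies in the
$\overline E$-span of the powers of $t$, and hence in their $E$-span. For $E=K$
this means that $b^q$ is torsion in $B/A[t]$, so that $(\pi B)^q\subset A[t]$.
For $E=\kappa$ it means that $b^q\in A[t]+\pi B$. Raising to the $q$-th power
once more, we obtain $B^{q^2}\subset A[t]$.
\end{proof}

\section{Descent for $\h$-Witt differentials}

We fix $n\geqslant0$ and abbreviate $\F=W\Omega^n_{\QQ}$ and
$\F(A)=\F(\Spec A)$.

\subsection{Regular schemes}

We can now prove the theorem of Ertl and Miller.

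\begin{theorem}\label{thm:main}
For every $X\in\Reg(k)$ and every $n\geqslant0$, the canonical map
$W\Omega^n_{\QQ}(X)\to W\Omega^n_{\QQ,\h}(X)$ is bijective.
\end{theorem}

\begin{proof}
We may assume that $X$ is connected. Since $X$ is a retract of
$X\times\mathbf{A}^2$, we may also assume that $\dim X\geqslant2$.

\smallskip
\emph{Injectivity.} By Lemma~\ref{lem:covers}, an element of the kernel
vanishes on some alteration $f\colon Y\to X$. Let $t$ be a primitive element
for the maximal separable subextension of $k(Y)/k(X)$, so that
$k(Y)^q\subset k(X)(t)$ for some $q$. Over a sufficiently small dense open
$\Spec A\subset X$, the map $f$ is given by a finite $A$-algebra $B$ with
$B^q\subset A[t]\subset B$ and with $A[t]$ finite \'etale over $A$. The three
maps
$$
\F(X)\longrightarrow\F(A)\longrightarrow\F(A[t])\longrightarrow\F(B)
$$
are injective by Lemma~\ref{lem:purity}, (W3) and Lemma~\ref{lem:frobenius}
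respectively. Hence the kernel is zero.

From now on we regard $\F$ as a Zariski subsheaf of $\F_{\h}$ on $\Reg(k)$. In
particular, on a regular scheme it is a Zariski local condition for a section
of $\F_{\h}$ to lie in $\F$.

\smallskip
\emph{Surjectivity.} Let $s\in\F_{\h}(X)$. By Lemma~\ref{lem:covers} and the
preceding remark, there is a regular alteration $f\colon Y\to X$ with
$f^*s\in\F(Y)$.

Let $x\in X$ be a point of codimension one, and choose $U=\Spec A$, $B$ and $t$
as in Lemma~\ref{lem:primitive}. We claim that $s|_U\in\F(U)$. By
Lemma~\ref{lem:frobenius}, the form $s|_{\Spec B}\in\F(B)$ comes from some
$\omega\in\F(A[t])$. Since $\Spec B\to\Spec A[t]$ is an $\h$-cover, the image
of $\omega$ in $\F_{\h}(\Spec A[t])$ is the pull-back of $s$.

As $A$ is normal, the minimal polynomial $P$ of $t$ over $k(X)$ has
coefficients in $A$, and $A[t]=A[T]/(P)$. Let $t_1,\dots,t_e$ be its roots in
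an algebraic closure of $k(X)$, listed with multiplicity, and put
$C=A[t_1,\dots,t_e]$. Proposition~\ref{prop:roots}, tensored with $\QQ$,
provides $\eta\in\F(U)$ with
$$
\eta|_{\Spec C}=\sigma_1(\omega)+\dots+\sigma_e(\omega).
$$
Each $\sigma_i$ is a map of $A$-algebras, so each term on the right has image
$s|_{\Spec C}$ in $\F_{\h}(\Spec C)$. Thus $\eta$ and $e\cdot s|_U$ agree on
the $\h$-cover $\Spec C\to U$. It follows that $s|_U=\eta/e$, which proves the
claim.

Let $X^\circ$ be the union of the open sets $U$ as $x$ varies. Then
$s|_{X^\circ}\in\F(X^\circ)$, and the complement of $X^\circ$ has codimension
at least $2$. By Lemma~\ref{lem:purity}, $s|_{X^\circ}$ extends to a form
$\xi\in\F(X)$. The section $f^*s-f^*\xi$ lies in $\F(Y)$ and vanishes on the
dense open set $f^{-1}(X^\circ)$, so it is zero by the same lemma. Since $f$ is
an $\h$-cover, $s=\xi$.
\end{proof}

\subsection{Singular schemes}

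The description of $\h$-Witt differentials on arbitrary schemes follows
formally, by the argument of \cite[Cor.~3.9]{HJ14} and
\cite[Prop.~5.5]{EM17}.

\begin{corollary}\label{cor:limit}
For $X\in\Sch(k)$, pull-back induces an isomorphism
$$
W\Omega^n_{\QQ,\h}(X)\cong\varprojlim_{Y\to X}W\Omega^n_{\QQ}(Y),
$$
where the limit is taken over all morphisms with $Y\in\Reg(k)$.
\end{corollary}

\begin{proof}
Every scheme in $\Sch(k)$ has a regular $\h$-cover, obtained by altering its
irreducible components. Choose one, $X'\to X$, and let $(\omega_Y)$ be an
element of the limit. The two pull-backs of $\omega_{X'}$ agree on a regular
$\h$-cover of $X'\times_XX'$, so $\omega_{X'}$ descends to a unique
$s\in\F_{\h}(X)$. For any regular $Y$ over $X$, the sections $s|_Y$ and
$\omega_Y$ agree on a regular $\h$-cover of $Y\times_XX'$, and hence on $Y$.
This gives an inverse to the pull-back map, which is well defined by
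Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The limit in Corollary~\ref{cor:limit} is by definition
$W\Omega^n_{\QQ,\dvr}(X)$. The facts that this presheaf is a $\qfh$-sheaf and
an $\h$-sheaf \cite[Prop.~4.9, Cor.~4.16]{EM17}, which are the main steps of
the original proof, are thus recovered as consequences of the theorem. We have
not reconsidered descent in higher cohomological degrees, which is treated in
\cite[\S3]{EM17} under the assumption of resolution of singularities.
\end{remark}

\end{document}
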